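\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\DeclareMathOperator{\const}{const}

\begin{document}
\title[Chiral $\beta$-ensembles with a source]{Characteristic polynomials of deformed chiral ensembles with a source: all $\beta$ and real exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L$-deformed chiral Gaussian ensemble with a source for every Dyson index $\beta>0$ and real $L$. We obtain exact formulae for averages of an inverse, of products, and of a ratio of characteristic polynomials. We then find the hard edge asymptotics of arbitrary products of real powers of characteristic polynomials for general sources, both in the subcritical phase and in the critical window. One consequence is the conjecture of Serebryakov and Simm on non-integer moments in the real Ginibre ensemble.
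\end{abstract}
\maketitle

\section{Introduction}

Many questions about a non-Hermitian random matrix reduce to averages of characteristic polynomials in a chiral ensemble with a source. Examples are the moments of its determinant and the statistics of its eigenvectors \cite{Fy}. With the latter application in mind, Fyodorov, Grela and Strahov \cite{FGS} considered the probability measure
\begin{equation}\label{matrix}
\const\cdot\det(XX^*)^L\,e^{-\Tr (X-\Omega)(X-\Omega)^*}dX
\end{equation}
on square complex matrices, with $L$ a non-negative integer. They computed the averages of one characteristic polynomial, of its inverse, and of a ratio. They also found Bessel-type limits when $\Omega^*\Omega=NR\,\mathbf 1_N$ with $R<1$ fixed.

Akemann, Strahov and W\"urfel \cite{ASW} extended the exact formulae to rectangular matrices and to any number of characteristic polynomials. Akemann and W\"urfel \cite{AW} obtained the limiting kernel for general subcritical sources. For $L=0$ the critical kernel is also known, see \cite{DF,FL,Ku}. These works rely on determinantal structure, and concern $\beta=2$ and integer powers. For general $\beta$ there is a duality for products due to Desrosiers \cite{De}, and for $\beta=1$ the smallest singular value is known to be universal for sufficiently regular sources \cite{CL}. Non-integer moments of the determinant with a scalar source were found for $\beta=2$ by Webb and Wong \cite{WW}; see \cite{DS} for the critical window. For $\beta=1$ they are the subject of a conjecture of Serebryakov and Simm \cite{SS}, which Kivimae \cite{Ki} confirmed for integer powers of $|\det X|$.

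Here we remove the restrictions on $\beta$, on $L$, on the exponents, and on the regularity of the source. Section \ref{SecDensity} represents the ensemble by a random partition followed by a chain of rank one steps. From this we derive:
\begin{itemize}
\item exact averages of an inverse, of products and of a ratio, for all $\beta$ and real $L$, in Theorems \ref{ThmInv}, \ref{ThmProd} and \ref{ThmRatio};
\item asymptotics, with the constant, of all joint real moments for general subcritical sources, up to the critical window, in Theorem \ref{ThmSub};
\item existence and source independence of the limits inside the critical window, in Theorem \ref{ThmCrit};
\item the Serebryakov--Simm conjecture, in Corollary \ref{CorSS}.
\end{itemize}
For non-integer $L$ the exact formulae are convergent series over partitions. We do not have a closed form for the critical limit at general exponents. The auxiliary estimates are proved in two appendices.

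\section{The joint density and its decomposition}\label{SecDensity}

Fix $\theta=\beta/2>0$, $b>0$ and a real $L>-b$, and put $c=b+L$. The source is a list $\omega_1,\dots,\omega_N\ge0$. Let $P_\lambda$ be the monic Jack polynomials with parameter $1/\theta$. Their coefficients are non-negative. Put $C_\lambda=|\lambda|!\,P_\lambda/\prod_{\square\in\lambda}(\mathrm{arm}+\theta\,\mathrm{leg}+1)$, so that $\sum_{|\lambda|=n}C_\lambda(x)=(\sum x_i)^n$; see \cite{Fo,Ma}. For a partition with at most $N$ parts set $\ell_i=\lambda_i+(N-i)\theta$ and
\[
W(u)=\prod_{i=1}^N(u+\ell_i),\qquad Y(u)=u\,\frac{W(u+\theta)}{W(u)},\qquad R_q(u)=\prod_{i=1}^N\frac{\Gamma(u+q+\ell_i)}{\Gamma(u+\ell_i)} .
\]
Our ensemble is the probability density on $(0,\infty)^N$ proportional to
\begin{equation}\label{jpdf}
|\triangle(x)|^{2\theta}\prod_{i=1}^Nx_i^{b+L-1}e^{-x_i}\;\sum_\lambda\frac{C_\lambda(\omega)\,C_\lambda(x)}{|\lambda|!\,C_\lambda(1^N)\prod_i\Gamma(b+\ell_i)},
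\end{equation}
where $\triangle$ is the Vandermonde determinant. The sum is a constant multiple of ${}_0F_1(b+(N-1)\theta;x,\omega)$. For $\beta=1,2,4$ and $b=\theta(\nu+1)$, this is the law of the squared singular values of a real, complex or quaternion $N\times(N+\nu)$ matrix distributed by \eqref{matrix}, the $\omega_j$ being those of $\Omega$ \cite{Fo}. The case of \cite{FGS} is $\theta=b=1$. We write $\E_L$ for the expectation, $\E=\E_0$, and
\[
D(z)=\prod_{i=1}^N(z+x_i),\qquad \zeta(z)=e^{z/\theta}\frac{D(z)}{D(0)},
\]
\[
F(t)=\prod_{j=1}^N(t+\omega_j),\qquad f(t)=e^{-t/\theta}F(t).
\]

Let $\langle\cdot\rangle=\langle\cdot\rangle^\omega$ be the average over the Jack measure, which gives $\lambda$ the probability $e^{-\sum\omega_j}C_\lambda(\omega)/|\lambda|!$. Put $\langle\phi\rangle_L=\langle R_L(b)\phi\rangle/\langle R_L(b)\rangle$. Since $|\lambda|$ is Poisson, functions of polynomial growth are integrable. Let $\E_{\lambda,a}$ refer to the density proportional to $P_\lambda(x)|\triangle(x)|^{2\theta}\prod x_i^{a-1}e^{-x_i}$. By Kadell's integral \cite[Ch.~12]{Fo}, this function has total mass $\const_{N,\theta}\,P_\lambda(1^N)\prod\Gamma(a+\ell_i)$. Hence
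\begin{equation}\label{mixture}
\E_L\phi=\langle\E_{\lambda,c}\,\phi\rangle_L,\qquad \E_{\lambda,a}[D(0)^q\phi]=R_q(a)\,\E_{\lambda,a+q}\,\phi .
\end{equation}
For $\beta=1$ this mixture is the classical zonal expansion of the non-central Wishart law.

We use the following result of Dixon--Anderson and Okounkov--Olshanski \cite{OO}. Let $g_1,\dots,g_n$ be independent $\mathrm{Gamma}(\theta)$ variables. The zeros $x'_1,\dots,x'_{n-1}$ of $\sum g_i/(z-x_i)$ interlace $x$, have density $\const|\triangle(x')||\triangle(x)|^{1-2\theta}\prod|x_i-x_j'|^{\theta-1}$, and satisfy
\begin{equation}\label{OO}
\E P_\kappa(x')/P_\kappa(1^{n-1})=P_\kappa(x)/P_\kappa(1^n)
\end{equation}
for $\kappa$ with at most $n-1$ parts. It yields the following analogue of the Bartlett decomposition.

\begin{prop}\label{PropChain}
Put $A_j=a+\ell_{N+1-j}$ and $D_0=1$. Given $D_{j-1}(z)=\prod_i(z+x_i)$, take fresh independent variables $G_j\sim\mathrm{Gamma}(A_j)$, $g_i\sim\mathrm{Gamma}(\theta)$, and set
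\begin{equation}\label{chain}
D_j(z)=D_{j-1}(z)\Big(z+G_j+\sum_i\frac{g_iz}{z+x_i}\Big).
\end{equation}
Then $D_N$ has the law of $D$ under $\E_{\lambda,a}$.
\end{prop}

\begin{proof}
Let $\lambda^-=(\lambda_2,\dots,\lambda_N)$. We have $P_\lambda(x)=\prod x_i^{\lambda_1}P_\kappa(1/x)$ with $\kappa_i=\lambda_1-\lambda_{N+1-i}$. Applying \eqref{OO} in the variables $1/x$ gives
\[
P_\lambda(x)|\triangle(x)|^{2\theta}=\const\int P_{\lambda^-}(x')|\triangle(x)\triangle(x')|\prod|x_i-x'_j|^{\theta-1}\frac{\prod x_i^{\ell_1}}{\prod (x'_j)^{\ell_1+\theta}}\,dx',
\]
the integral being over interlacing $x'$. By \cite{FR}, a step \eqref{chain} with parameter $A$ leads from $x'$ to an interlacing $x$ with density
\[
\const\frac{|\triangle(x)|}{|\triangle(x')|^{2\theta-1}}\prod|x_i-x_j'|^{\theta-1}\frac{\prod x_i^{A-1}e^{-x_i}}{\prod (x_j')^{A+\theta-1}e^{-x_j'}} .
\]
Take $A=a+\ell_1$ and use induction on $N$.
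\end{proof}

Note that $D_N(0)=\prod G_j$, and $D_N(z)\ge\prod(z+G_j)$ for $z\ge 0$. The functions $\zeta_j(z)=e^{z/\theta}D_j(z)/D_j(0)$ obey
\begin{equation}\label{zchain}
\zeta_j(z)=\zeta_{j-1}(z)\Big(1+\frac z{G_j}\Big(1+\sum_i\frac{g_i}{z+x_i}\Big)\Big).
\end{equation}
Let $P_\mu[\zeta]$ be the value of $P_\mu$ when the elementary symmetric functions are set equal to the Taylor coefficients of $\zeta$. Write $(a)_s=\Gamma(a+s)/\Gamma(a)$. The next statement is a $Q$-operator identity of the kind studied in \cite{KMS}.

\begin{prop}\label{PropQ}
\textbf{(A)} Let $(d_0,\dots,d_n)$ be $\mathrm{Dirichlet}(A,\theta,\dots,\theta)$, and define $\tilde x$ by $\prod(z+\tilde x_i)=\prod(z+x_i)\cdot\big(1-\sum_{i\ge1} d_ix_i/(z+x_i)\big)$. Then
\[
\E P_\kappa(\tilde x)=P_\kappa(x)\prod_{i=1}^n\frac{(A+(n-i)\theta)_{\kappa_i}}{(A+(n-i+1)\theta)_{\kappa_i}} .
\]
\textbf{(B)} If $A_j>\mu_1$, then
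\[
\E\big[P_\mu[\zeta_j]\,\big|\,\zeta_{j-1}\big]=P_\mu[\zeta_{j-1}]\prod_{(i,k)\in\mu}\frac{A_j+i\theta-k}{A_j+(i-1)\theta-k}.
\]
\end{prop}

\begin{proof}
If $A/\theta$ is an integer, append $A/\theta$ zeros to $x$ and apply \eqref{OO}. Since $P_\kappa(1^n)$ is a constant times $\prod_i((n-i+1)\theta)_{\kappa_i}$, this gives (A). Both sides are rational in $A$, so (A) holds in general.

Because $\prod\tilde x_i=d_0\prod x_i$, and a power of $d_0$ only shifts $A$, part (A) extends to decreasing integer sequences with $\kappa_n>-A$. Take $\kappa=(-\mu_n,\dots,-\mu_1)$, so that $P_\kappa(x)=P_\mu(1/x)$. The eigenvalue becomes the one in (B), and
\[
\prod(1+z/\tilde x_i)=\prod(1+z/x_i)\cdot\Big(1+\frac zG\sum\frac{g_i}{z+x_i}\Big),\qquad G\sim\mathrm{Gamma}(A).
\]
Append $n'$ variables equal to $n'\theta$ and let $n'\to\infty$ to obtain \eqref{zchain}. The expectations converge because $P_\mu$ has degree at most $\mu_1<A$ in the elementary symmetric functions.
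\end{proof}

Finally we recall Desrosiers' duality \cite{De}. For $z_k\ge0$,
\begin{equation}\label{dual}
\E\prod_{k=1}^mD(z_k)=\E\prod_{k=1}^mF(t_k),
\end{equation}
where $t/\theta$ has the density \eqref{jpdf} with $(N,\theta,b,L,\omega)$ replaced by $(m,1/\theta,b/\theta,0,z/\theta)$. At $z=0$ and $b=u$ this reads
\begin{equation}\label{dual0}
\langle R_m(u)\rangle=\frac{\int_{\R_+^m}|\triangle(t)|^{2/\theta}\prod f(t_k)t_k^{u/\theta-1}dt_k}{\int_{\R_+^m}|\triangle(t)|^{2/\theta}\prod e^{-t_k/\theta}t_k^{u/\theta-1}dt_k}.
\end{equation}

\section{Inverse characteristic polynomials}

For general $\beta$ the role of the inverse is played by $D^{-\theta}$. Part (B) below is the counterpart of the $L$-fold integral in \cite{FGS}.

\begin{thm}\label{ThmInv}
\textbf{(A)} For real $L>-b$ and $s>\theta$,
\[
\frac1{\Gamma(s)}\int_0^\infty w^{s-1}e^{-w}\,\E_L\big[D(w)^{-\theta}\big]dw=\langle R_{-\theta}(c+s)\rangle_L .
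\]
\textbf{(B)} Let $L\ge0$ be an integer, and let $\mu_L$ be the probability measure on $\R_+^L$ proportional to $|\triangle(t)|^{2/\theta}\prod f(t_k)t_k^{b/\theta-1}dt_k$. For $w>0$,
\begin{multline*}
\E_L\big[D(w)^{-\theta}\big]=\frac{e^w}{\pi i}\int d\mu_L(t)\int_{\mathcal C}dv\,e^v\Big(\frac wv\Big)^{\frac{c-\theta}2}K_{c-\theta}(2\sqrt{wv})\\
\times\prod_{k=1}^L\Big(1+\sum_{j=1}^N\frac{\omega_j}{t_k+\omega_j}\frac{\partial}{\partial\kappa_j}\Big)\prod_{j=1}^N(v+\kappa_j)^{-\theta}\bigg|_{\kappa=\omega},
\end{multline*}
where $\mathcal C$ runs from $e^{-3\pi i/4}\infty$ to $e^{3\pi i/4}\infty$, passing to the right of $0$.
\end{thm}

\begin{proof}
(A) Consider one step \eqref{zchain}, from $\zeta$ to $\zeta_+$, with $G\sim\mathrm{Gamma}(A)$. Let $g\sim\mathrm{Gamma}(\theta)$ be independent. Then
\begin{equation}\label{lin}
\zeta_+(w)^{-\theta}=\zeta(w)^{-\theta}\,\E_g\exp\Big(-\frac{gw}G\Big(1+\sum_i\frac{g_i}{w+x_i}\Big)\Big).
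\end{equation}
Integrating over the $g_i$ turns the right side into $\E_g\,\zeta(w/B)^{-\theta}$, where $B=G/(G+g)$ is $\mathrm{Beta}(A,\theta)$. Each step therefore multiplies the Mellin transform of $\E\zeta(w)^{-\theta}$ by $(A)_s/(A+\theta)_s$. The initial value is $\Gamma(s)$. For $c>\theta$ we have $e^{-w}\E_{\lambda,c}D(w)^{-\theta}=R_{-\theta}(c)\E_{\lambda,c-\theta}\zeta(w)^{-\theta}$, so this function has Mellin transform $\Gamma(s)R_{-\theta}(c+s)$. Since $D_N(w)\ge w\prod_{j\ge2}G_j$, both sides are analytic in $\mathrm{Re}\,c>0$ when $s>\theta$. Now average over $\lambda$.

(B) Put $A=c+s-\theta$. Proposition \ref{PropQ}(A), applied to $\omega$, gives
\[
\langle R_L(b)R_{-\theta}(c+s)\rangle^\omega=\frac{\Gamma(A)}{\Gamma(A+N\theta)}\,\E\Big[e^{-\sum d_j\omega_j}\langle R_L(b)\rangle^{\tilde\omega}\Big].
\]
By \eqref{dual0},
\[
\frac{\langle R_L(b)\rangle^{\tilde\omega}}{\langle R_L(b)\rangle^{\omega}}=\int\prod_k\Big(1-\sum_j\frac{d_j\omega_j}{t_k+\omega_j}\Big)d\mu_L(t).
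\]
The factors $d_j$ are produced by differentiating the Dirichlet integral
\[
\frac{\E e^{-\sum d_j\kappa_j}}{\Gamma(A+N\theta)}=\frac1{2\pi i}\int_{\mathcal C}e^vv^{-A}\prod_j(v+\kappa_j)^{-\theta}dv .
\]
Finally, $\Gamma(s)\Gamma(A)v^{-A}$ is the Mellin transform of $2(w/v)^{(c-\theta)/2}K_{c-\theta}(2\sqrt{wv})$. All the integrals converge absolutely, so (B) follows from (A) by uniqueness of Mellin transforms.
\end{proof}

\section{Products of characteristic polynomials}

Let $\hat P_\kappa,\hat C_\kappa$ be the Jack polynomials with $\theta$ replaced by $1/\theta$.

\begin{thm}\label{ThmProd}
For real $L>-b$ and $z_1,\dots,z_m\ge0$,
\[
\E_L\prod_{k=1}^mD(z_k)=e^{-\sum z_k/\theta}\sum_\kappa\frac{\hat C_\kappa(z/\theta)}{|\kappa|!}\Big\langle\prod_{k=1}^mW(c+\theta\kappa_k+m-k)\Big\rangle_L .
\]
\end{thm}

\begin{proof}
The dual Cauchy identity \cite{Ma} states that
\begin{equation}\label{cauchy}
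\prod_{k=1}^m\zeta(z_k)=\sum_{\mu_1\le m}P_\mu[\zeta]\,\hat P_{\mu'}(z).
\end{equation}
All terms are non-negative, and for $\zeta_0=e^{z/\theta}$ they equal $\hat C_{\mu'}(z/\theta)/|\mu|!$. Apply Proposition \ref{PropQ}(B) $N$ times with $a=c+m$. The $k$th column of $\mu$ contributes $W(c+\theta\mu'_k+m-k)/W(c+m-k)$. The denominators cancel the factor $R_m(c)$ coming from \eqref{mixture}.
\end{proof}

\section{Ratios of characteristic polynomials}

\begin{thm}\label{ThmRatio}
Let $L>-b$ be real, $z\ge0$ and $s>\theta$. Put $H_n(s)=\langle W(c+n\theta)R_{-\theta}(c+s)\rangle_L$. Then
\[
\frac1{\Gamma(s)}\int_0^\infty w^{s-1}e^{-w}\,\E_L\Big[\frac{D(z)}{D(w)^\theta}\Big]dw=e^{-z/\theta}\sum_{n\ge0}\frac{(z/\theta)^n}{n!}\,\frac{n\theta H_{n-1}(s)-sH_n(s+1)}{n\theta-s}.
\]
The singularities at $s=n\theta$ are removable.
\end{thm}

\begin{proof}
Put
\[
\Phi=\zeta(z)\zeta(w)^{-\theta},\qquad \Psi=\Phi\cdot\Big(1+\theta\sum_i\frac{x_i}{(z+x_i)(w+x_i)}\Big).
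\]
Then $(\theta z\partial_z+w\partial_w)\Phi=(z-w)\Psi$. Let $\phi_n(s),\psi_n(s)$ be the Mellin transforms in $w$ of the coefficients of $z^n$ in $\E\Phi,\E\Psi$. If all $A_j>1$, they are analytic for $\mathrm{Re}\,s>0$. With $\psi_{-1}=0$ they satisfy
\begin{equation}\label{phipsi}
(n\theta-s)\phi_n(s)=\psi_{n-1}(s)-\psi_n(s+1).
\end{equation}
Perform one step, using \eqref{lin}. The exponential changes the mean of $g_i$ to $\theta(w+x_i)/(w/B+x_i)$. The variable $S=G+g$ is independent of $B$, and $w+x_i=B(w/B+x_i)+(1-B)x_i$. Therefore
\[
\E\Phi_+(z,w)=\E\Big[\Phi+\frac{\theta z\partial_z\Phi+(B^{-1}-1)z\Psi}{S}\Big](z,w/B).
\]
With $p(s)=(A)_s/(A+\theta)_s$ this says
\[
\phi_n^+(s)=\frac{p(s)}{A+\theta-1}\Big((A+(n+1)\theta-1)\phi_n(s)+\frac{\theta\,\psi_{n-1}(s)}{A+s-1}\Big).
\]
Multiply by $n\theta-s$ and use \eqref{phipsi} on both sides. The result is
\[
\psi^+_{n-1}(s)-\psi^+_n(s+1)=p_{n-1}(s)\psi_{n-1}(s)-p_n(s+1)\psi_n(s+1),
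\]
where $p_n(s)=p(s-1)(A+(n+1)\theta-1)/(A+\theta-1)$. Induction on $n$ and analyticity in $s$ give $\psi_n^+=p_n\psi_n$.

Initially $\psi_n(s)=\Gamma(s)/(\theta^nn!)$. For $c>\theta$ take $a=c+1-\theta$. After $N$ steps,
\[
R_{1-\theta}(c)\,\psi_n(s)=\frac{\Gamma(s)}{\theta^nn!}\,W(c+n\theta)R_{-\theta}(c+s).
\]
Together with \eqref{phipsi} and \eqref{mixture}, this proves the formula for each fixed $\lambda$. Continue it to $c>0$ as in Theorem \ref{ThmInv}, and average over $\lambda$.
\end{proof}

\section{Hard edge asymptotics for a general source}

From now on $b\ge1/2$, which includes all the matrix models. Fix $L>-b$, real numbers $\gamma_1,\dots,\gamma_m$ and $z_1,\dots,z_m>0$. For a scale $y>0$ put
\[
Z=\E\Big[D(0)^L\prod_{k=1}^mD(z_k/y)^{\gamma_k}\Big],\qquad q=L+\sum_k\gamma_k .
\]
An average in the $L$-deformed ensemble is a quotient of two such quantities. Limits are taken along an arbitrary sequence of sources. Constants never depend on $N$ or $\omega$.

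\subsection{The subcritical and the critical regime}

\begin{thm}\label{ThmSub}
Suppose that $y>0$ satisfies
\[
\theta\sum_j\frac1{y+\omega_j}=1,\qquad\text{and that}\qquad \sigma:=\theta\sum_j\frac{y^2}{(y+\omega_j)^2}\to\infty .
\]
\textbf{(A)} There is $\mathcal B\in(0,\infty)$, independent of the sequence of sources, such that
\[
Z=f(y)^q\,y^{\frac{q(q+b-1)}\theta}\,\sigma^{-\frac{q(q+\theta-1)}{2\theta}}\,\big(\mathcal B+o(1)\big).
\]
\textbf{(B)} Let $\zeta^{(a)}(z)=\lim_n\zeta_n(z/(n\theta))$ for the chain with $A_j=a+(j-1)\theta$. If $q>-b$, then $\mathcal B=\mathcal N(q)\,\E\prod_k\zeta^{(b+q)}(z_k)^{\gamma_k}$, where
\[
\mathcal N(q)=\lim_{n\to\infty}\Big(\frac e{n\theta}\Big)^{nq}(n\theta)^{-\frac{q(q+2b-1-\theta)}{2\theta}}\prod_{j=0}^{n-1}\frac{\Gamma(b+q+j\theta)}{\Gamma(b+j\theta)} .
\]
\textbf{(C)} Under $\E_L$, the entire function $D(z/y)/D(0)$ converges in law to $\zeta^{(b+L)}$.
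\end{thm}

The function $\zeta^{(a)}$ is the hard edge limit of the characteristic polynomial of the Laguerre $\beta$-ensemble, see \cite{As,LV}. Up to sign and scale its zeros form the process of \cite{RR}. Its existence also follows from the proof below.

\begin{thm}\label{ThmCrit}
Let all $\omega_j>0$ and put $y=(\sum_j\omega_j^{-2})^{-1/2}$. Suppose that
\[
\max_j\frac y{\omega_j}\to0,\qquad y\Big(\sum_j\frac1{\omega_j}-\frac1\theta\Big)\to\tau\in\R .
\]
\textbf{(A)} There is a continuous function $\mathcal P:\R\to(0,\infty)$, independent of the sequence of sources, such that
\[
Z=\Big(\prod_j\omega_j\Big)^q\,y^{\frac{q(q+b-1)}\theta}\,\big(\mathcal P(\tau)+o(1)\big).
\]
\textbf{(B)} Under $\E_L$, the entire function $D(z/y)/D(0)$ converges in law. The limit depends only on $\theta,b,L,\tau$.
\end{thm}

By Hurwitz's theorem, the point process $\{yx_i\}$ converges in both regimes. For a scalar source $\omega_j=N\theta R$, Theorem \ref{ThmSub} has $y=N\theta(1-R)$ and $\sigma=N\theta(1-R)^2$, while Theorem \ref{ThmCrit} has $\tau=\lim\sqrt N(1-R)$. Together they cover the whole range $R\le1+O(N^{-1/2})$.

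\begin{rem}
The proof of Theorem \ref{ThmInv}(A) gives $\E\,\zeta^{(a)}(w)^{-\theta}=2w^{a/2}K_a(2\sqrt w)/\Gamma(a)$. For $\theta=b=1$ we have $\mathcal N(q)=(2\pi)^{q/2}/G(1+q)$, with $G$ the Barnes function. Taking $m=1$, $\gamma_1=-1$ then returns the limit $\sqrt{2/\pi}\,w^{L/2}K_L(2\sqrt w)$ of \cite[Proposition 7.1]{FGS}, now for all real $L>0$. Taking $m=0$ and a scalar source returns the formula of \cite{WW} for real exponents.
\end{rem}

\begin{cor}\label{CorSS}
Let $X$ be an $N\times N$ matrix of independent real centred Gaussians of variance $1/N$. If $\gamma>-1$, $x\in\R$ and $\sqrt N(1-x^2)\to+\infty$, then
\[
\E|\det(X-x)|^\gamma=e^{\frac{N\gamma}2(x^2-1)}\Big(\frac N2\Big)^{\frac{\gamma(\gamma-1)}4}\frac{(2\pi)^{\gamma/2}G(\frac12)}{G(\frac\gamma2+1)G(\frac\gamma2+\frac12)}\,(1+o(1)).
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{ThmSub} to $\sqrt{N/2}\,(X-x)$, with $\theta=b=1/2$, $R=x^2$, $m=0$ and $q=\gamma/2$. To evaluate $\mathcal N(q)$, split the product by the parity of $j$ and use $G(k+1+a)/G(k+1)\sim(2\pi)^{a/2}(k/e)^{ka}k^{a^2/2}$.
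\end{proof}

\subsection{Three auxiliary propositions}

Put
\[
U(t)=t-\theta\sum_j\frac t{t+\omega_j}=-\theta t\frac{f'(t)}{f(t)} .
\]
This function is convex, and $U(t)/t$ increases to $1$. For $u>0$ let $y(u)$ be the positive solution of $U(y)=u$, and set
\[
\sigma(u)=u+\theta\sum_j\frac{y(u)^2}{(y(u)+\omega_j)^2},\qquad h(u)=\max_{t>0}\Big(\log f(t)+\frac u\theta\log\frac{et}u\Big).
\]
The maximum is attained at $y(u)$. The function $\sigma(u)$ increases, $y(u)/u$ decreases, and
\begin{equation}\label{elem}
u\le\sigma(u)\le y(u),\qquad (\log y)'(u)=\frac1{\sigma(u)},\qquad h'(u)=\frac1\theta\log\frac{y(u)}u .
\end{equation}
Let $M$ be the number of $i\le N$ with $\lambda_i=0$. Call a positive random variable \emph{tame} at scale $y$ if, for every real $p$, its $p$th moment is at most $(2+y)^{C_p}$.

\begin{prop}\label{PropTame}
\textbf{(A)} Uniformly in $u\ge1/2$, the variables $W(u)e^{-h(u)}$ and $Y(u)$ are tame at scale $y(u)$. So is $R_q(u)e^{-qh(u)}$, if $u+q$ is bounded below by a positive constant.

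\textbf{(B)} Fix $z>0$, $T\ge1$ and $K\ge b+2z/b$. Let $H=\log\max_{t\ge0}f(t)$. If
\begin{equation}\label{star}
y\ge2,\qquad U(Ty)\ge KT,
\end{equation}
then $D(z/y)e^{-H}$ is tame at scale $y$ under $\E$, and $\E(D(0)e^{-H})^p\le y^{C_p}$ for $p>-b$.
\end{prop}

Below we take $K=b+2\max(2,z_1,\dots,z_m)/b$.

\begin{prop}\label{PropRigid}
Write $y=y(u)$, $\sigma=\sigma(u)$, and suppose that $\sigma\ge y^{1/5}\to\infty$.

\textbf{(A)} Uniformly in $u\ge1/2$, outside an event of probability $O(y^{-n})$ for every $n$,
\[
u+M\theta\ge\sigma^{3/4},\qquad \Big|\log\frac{Y(u)}y\Big|\le\sigma^{-3/4},\qquad\Big|(\log Y)'(u)-\frac1\sigma\Big|\le\sigma^{-3/2}.
\]
\textbf{(B)} For fixed real $q$ and fixed, sufficiently large $u$, there is a positive constant such that
\[
\langle R_q(u)\rangle=\const\cdot e^{qh(u)}\,y^{\frac{q(q-1)}\theta}\sigma^{-\frac{q(q+\theta-1)}{2\theta}}(1+o(1)).
\]
\end{prop}

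The third proposition compares different sources, in the spirit of Lindeberg's method. Divide the $\omega_j$ into a first group of $n_0$ elements and a second group, written $\omega_j=y/v_j$. The value $v_j=0$ means that $\omega_j$ is deleted and $N$ is lowered by one. Put
\[
\Pi=y^{n_0}\prod_{v_j>0}\frac y{v_j},\qquad \mathcal Z=Z\,\Pi^{-q}\,y^{-q(q+b-1)/\theta}.
\]

\begin{prop}\label{PropCompare}
Let $(y,\omega)$ move along a path made of finitely many smooth pieces. On each piece let two of the $v_j$ vary, staying at most $y^{-1/2}$ and vanishing at most at its ends. Suppose that \eqref{star} holds throughout, and that the following stay constant: the ratios $\omega_j/y$ in the first group, $S=\sum v_j^2$, and $\tau=\sum v_j-y/\theta$. Then, for some constant $\delta>0$, the values of $\log\mathcal Z$ at the two ends of the path differ by at most
\[
C\int y^{1/4}\sum_jv_j^2|dv_j|+C\int y^{-1-\delta}|dy|+C(\min y)^{-\delta}.
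\]
\end{prop}

Propositions \ref{PropTame} and \ref{PropRigid} are proved in Appendix \ref{AppA}, and Proposition \ref{PropCompare} in Appendix \ref{AppB}.

We shall use paths made of \emph{merges}. A merge rotates the two smallest positive values $v_1\ge v_2$ to $(\sqrt{v_1^2+v_2^2},0)$. It decreases $y=\theta(\sum v_j-\tau)$ monotonically, by an amount between $\theta v_2/2$ and $\theta v_2$, and it has $\int\sum v_j^2|dv_j|\le Cv_1v_2^2$. Suppose that $y$ is large and $S+|\tau|\le Cy^{1/4}$. Then $v_1\le S/(\sum v_j-v_2)\le CS/y$. So if we merge until $y$ first drops below a large level $y_0$ with $S+|\tau|\le Cy_0^{1/4}$, and \eqref{star} holds on the way, then
\begin{equation}\label{merge}
\int\sum v_j^2|dv_j|\le\frac{CS^2}{y_0},\qquad|\Delta\log\mathcal Z|\le C\big(S^2y_0^{-3/4}+y_0^{-\delta}\big).
\end{equation}

\subsection{Proof of Theorem \ref{ThmSub}}

Note that $y\ge\sigma$, that $H=\log f(y)$, and that $U(2y)\ge\sigma$ by convexity. Thus \eqref{star} holds with $T=2$. In Steps 1--3 we assume $y\le2\sigma^4$, and we allow the $z_k$ to vary and converge to positive limits.

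\emph{Step 1: the prefactor.} Fix large $u$ and a large integer $r$. By \eqref{elem}, $y(u)\sim y$, $\sigma(u)\sim\sigma$ and $h(u)=H+\frac u\theta\log(ey/u)+o(1)$. Let $\mathcal G$ be the set of $\lambda$ satisfying the bounds in Proposition \ref{PropRigid}(A). By Proposition \ref{PropTame} and H\"older's inequality, its complement contributes $O(y^{-n}e^{qH})$, for every $n$, both to $Z$ and to $\langle R_q(u)\rangle$.

On $\mathcal G$ we have $M\to\infty$, and the $M$ smallest $\ell_i$ are $0,\theta,2\theta,\dots$. Compare with $\log(Y(u)/u)=\sum\log(1+\theta/(u+\ell_i))$. For any fixed function $\kappa(v)=\alpha/v+O(v^{-2})$ on $[r\theta,\infty)$ we obtain, uniformly on $\mathcal G$,
\begin{equation}\label{sums}
\sum_{i\le N-r}\kappa(\ell_i)=\frac\alpha\theta\log y+\const+o(1).
\end{equation}
Run the chain with $a=b$, and absorb $G_j^q$ into the law of $G_j$ for $j>r$. Denote the new expectation by $\E'$; under it $A_j=b+q+\ell_{N+1-j}$ for $j>r$. The conditional expectation, given $\lambda$, of the product defining $Z$ equals
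\begin{equation}\label{split}
e^{O(1/y)}\prod_{i\le N-r}\frac{\Gamma(b+q+\ell_i)}{\Gamma(b+\ell_i)}\cdot\E'\Big[D_r(0)^L\prod_k\big(D_r(0)\zeta_N(z_k/y)\big)^{\gamma_k}\Big].
\end{equation}
By \eqref{sums}, the first product is $\const\cdot R_q(u)y^{q(b-u)/\theta}(1+o(1))$. By Proposition \ref{PropRigid}(B), its average is asymptotic to a constant times the prefactor in (A). It remains to show that, along any sequence $\lambda\in\mathcal G$, the last factor in \eqref{split} has one and the same positive limit.

\emph{Step 2: convergence in law.} Let $e_k^{(j)}$ be the coefficient of $z^k$ in $\zeta_j$. By \eqref{zchain},
\[
e_k^{(j)}=e_k^{(j-1)}(1+X_j),\qquad X_j=\Big(\theta\pi_0+\sum_{i\ge1}\pi_ig_i\Big)\Big/G_j .
\]
Here the $\pi_i\ge0$ depend only on $\zeta_{j-1}$. They sum to $k$, because $\zeta'/\zeta=1/\theta+\sum1/(z+x_i)$. Hence, for $j>r$,
\begin{equation}\label{incr}
\E'[X_j\,|\,\zeta_{j-1}]=\frac{k\theta}{A_j-1},\qquad\E'[X_j^2\,|\,\zeta_{j-1}]\le\frac{C_k}{A_j^2}.
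\end{equation}
Since $A_j\ge j\theta-C$, the sum $\sum_{n<j\le N}(\log(1+X_j)-k\theta/A_j)$ is $O(n^{-1/2})$ in $L^1$. Also, for $n\le M$,
\[
\sum_{n<j\le N}\frac\theta{A_j}=\log\frac{Y(u)}{n\theta}+O(1/n).
\]
So the ratio of the $k$th coefficients of $\zeta_N(z/y)$ and $\zeta_n(z/(n\theta))$ tends to $1$ in probability when $N\to\infty$ and then $n\to\infty$. The law of $\zeta_n$ does not depend on $\lambda$. The same estimate shows that the coefficients of $\zeta_n(z/(n\theta))$ converge in probability as $n\to\infty$. Since $e_k\le e_1^k/k!$, convergence of coefficients implies locally uniform convergence. Thus $\zeta_N(z/y)$ converges in law to a limit that is independent of the sources.

\emph{Step 3: uniform integrability.} Let $p$ be a positive integer, and let $r$ be large in terms of $p$. By \eqref{cauchy} and Proposition \ref{PropQ}(B),
\[
\E'[\zeta_j(z)^p\,|\,\zeta_{j-1}]\le\zeta_{j-1}\Big(z\Big(1+\frac\theta{A_j-p}\Big)\Big)^p .
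\]
With \eqref{sums} this gives $\E'[\zeta_N(z/y)^p\,|\,\zeta_r]\le\zeta_r(Cz)^p$. So $D_r(0)\zeta_N(z/y)$ has a bounded $p$th moment.

On the other hand $e_r^{(r)}\ge1/D_r(0)$, so $D_r(0)\zeta_N(z/y)\ge(z/y)^r\prod_{j>r}(1+X_j)$ with $k=r$. Use $(1+X)^{-p}\le1-pX+p^2X^2$, \eqref{incr} and \eqref{sums}. The moment of order $-p$ is then bounded as well. Finally, $D_r(0)^L$ has a finite moment of some order greater than $1$, this order being independent of $r$. For $p$ large, H\"older's inequality gives uniform integrability in \eqref{split}. This proves (A).

If $q>-b$, we may absorb $G_j^q$ for $j\le r$ too. Then $\mathcal B$ equals $\E\prod\zeta^{(b+q)}(z_k)^{\gamma_k}$ times the value of $\mathcal B$ for $m=0$, $L=q$. Evaluating the latter at $\omega=0$, where $y=\sigma=N\theta$, gives (B).

\emph{Step 4: the case $y>2\sigma^4$.} Put the $\omega_j<y$ in the first group. Then $n_0$ and $S$ are at most $4\sigma/\theta$, and the equation for $y$ gives $\tau=O(\sigma)$. Merge down to $y_0=\sigma^4$.

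Along the path, the function $\varphi(t)=\log(f(yt)/\Pi)$ has differential $\sum v_j^2t^3(1+v_jt)^{-1}dv_j$. By \eqref{merge} it changes by $O(\sigma^{-2})$ in $C^2[0,2]$. In particular \eqref{star} persists, and so $\log\mathcal Z$ changes by $o(1)$. Initially $\varphi$ is maximal at $t=1$, with $\varphi''(1)=-\sigma/\theta$ and $\varphi''\le-\sigma/(4\theta)$ on $(0,2]$. At the end of the path the maximiser is therefore $1+o(1)$, the maximum has changed by $o(1)$, and $\sigma$ has changed by a factor $1+o(1)$. Steps 1--3 apply to the final source, and (A) and (B) follow for the original one.

\emph{Step 5.} The variables $D(0)/D(z_k/y)$ lie in $(0,1]$. Their joint moments under $\E_L$ are quotients of two quantities $Z$ with $q=L$, so they converge to those of $1/\zeta^{(b+L)}(z_k)$. Likewise $\E_L(D(z/y)/D(0))^\alpha$ is bounded for $0<\alpha<b+L$. Since $|D(z)|\le D(|z|)$, the entire functions are tight, and (C) follows. \qed

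\subsection{Proof of Theorem \ref{ThmCrit}}

Take $n_0=0$, so that $S=1$, and restrict $\tau$ to a compact set. Fix a large $T$. If all $v_j\le1/T$, then
\[
U(Ty)=\theta T\Big(\sum_j\frac{v_j^2T}{1+v_jT}-\tau\Big)\ge\theta T(T/2-\tau),
\]
so \eqref{star} holds for large $y$. Let $\mathcal Z_n(\tau)$ be the value of $\mathcal Z$ for the source with $n$ values $v_j=n^{-1/2}$. For large $n$ it is positive and continuous in $\tau$.

Take any source with $S=1$ and $\max v_j\le n^{-1/2}$. Merge until $\sum v_j\le\sqrt n$. All $v_j$ remain at most $Cn^{-1/2}$. Next transfer the mass $\sum v_j^2$ to $n$ new coordinates, filling each up to $n^{-1/2}$, by successive rotations of one old and one new coordinate. During this transfer each coordinate is monotone and at most $Cn^{-1/2}$. Hence $y$ stays of order $\sqrt n$, its total variation is $O(\sqrt n)$, and $\int\sum v_j^2|dv_j|=O(n^{-1/2})$. By \eqref{merge} and Proposition \ref{PropCompare}, for some $\delta'>0$,
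\[
|\log\mathcal Z-\log\mathcal Z_n(\tau)|\le Cn^{-\delta'} .
\]
Applied to $\mathcal Z_{n'}$ with $n'>n$, this shows that $\log\mathcal Z_n$ converges locally uniformly, to $\log\mathcal P$ say. Applied to the given sources, it proves (A). Part (B) follows as in Step 5 above. \qed

\appendix
\section{Proofs of Propositions \ref{PropTame} and \ref{PropRigid}}\label{AppA}

\subsection{A differential identity}
We follow a characteristic curve of the flow $\omega\mapsto t\omega$. This device is familiar from Dyson Brownian motion, see e.g.\ \cite{HL,BFa}.

The zeros and poles of $Y$ interlace, starting with a zero at $-M\theta$. Hence $Y$ increases on $(0,\infty)$, and
\begin{equation}\label{Yder}
|(\log Y)^{(k)}(v)|\le(k-1)!\,(v+M\theta)^{-k}.
\end{equation}
Put $r_i=\ell_i\prod_{j\ne i}(1-\theta/(\ell_i-\ell_j))$, and let $\lambda^{(i)}$ be $\lambda$ with a box removed from row $i$. The Pieri rule in Lassalle's form \cite{La} states that $(\sum\omega_j)C_\mu/|\mu|!$ is the sum of $r_iC_\lambda/|\lambda|!$ over all $(\lambda,i)$ with $\lambda^{(i)}=\mu$. Also $\sum r_i=|\lambda|$. Therefore
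\[
t\frac d{dt}\langle\phi\rangle^{t\omega}=\Big\langle\sum_ir_i\big(\phi(\lambda)-\phi(\lambda^{(i)})\big)\Big\rangle^{t\omega}.
\]
Removing a box from row $i$ multiplies $R_q(u)$ by $1-q/(u+q-1+\ell_i)$. Partial fractions give $\sum_ir_i/(v+\ell_i)=N+(v-Y(v))/\theta$.

Let $u$ be large in terms of $q$, and put $y=y(u)$ and $u_t=u+(t-1)y$ for $t\ge1$. For the source $t\omega$ at the point $u_t$, the functions $y,\sigma,h$ take the values $ty$, $\sigma_t=\sigma(u)+(t-1)y$ and $h_t$, where
\[
\frac{dh_t}{dt}=\frac Nt+\frac{u_t-ty}{\theta t}+\frac y\theta\log\frac{ty}{u_t}.
\]
Let $\mathcal A(t)=e^{-qh_t}\langle R_q(u_t)\rangle^{t\omega}$. Put $q'=(q-1-\theta)/2$, $\xi=Y(u_t+q-1)/(ty)$ and, with $\psi=\Gamma'/\Gamma$,
\[
\chi(v)=\psi(v+q)-\psi(v)-\frac q\theta\log\Big(1+\frac\theta{v+q'}\Big)=O(v^{-3}).
\]
The formulae above show that $(\log\mathcal A)'(t)$ is the average, weighted by $R_q(u_t)$, of
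\begin{multline}\label{It}
I_t=\frac q\theta\Big\{\frac{q-1}t+y(1-\xi+\log\xi)+y\log\frac{Y(u_t+q')}{Y(u_t+q-1)}\\-y\log\Big(1+\frac{q'}{u_t}\Big)\Big\}+y\sum_i\chi(u_t+\ell_i).
\end{multline}
Moreover $\mathcal A(\infty)=1$. Indeed, $t^{-N}e^{h_t}\to F(y)$. By \eqref{dual0} with $m=1,2$, also $t^{-N}W(u_t)\to F(y)$ in $L^2$. This variable is bounded below and has bounded moments, and $R_q(u_t)/W(u_t)^q\to1$ uniformly.

\subsection{Proof of Proposition \ref{PropTame}}
(A) \emph{Positive moments of $W$.} Use $W(u)^m\le R_m(u)$ and \eqref{dual0}. By Selberg's integral the denominator is at least $C^{-1}u^{-C}(u/e)^{mu/\theta}$. The function $g(t)=f(t)t^{u/\theta}$ has maximum $g(y)=e^{h(u)}(u/e)^{u/\theta}$. It satisfies $g(t)\le Ct^{u/\theta}g(1)$ for $t\le1$, and $g'/g\le-u/(2\theta y)$ for $t\ge2y$. So the numerator is at most $(2+y)^Cg(y)^m$.

\emph{Negative moments of $W$ for $u\ge u_0(m)$.} Take $q=-m$ in \eqref{It}. The term containing $\xi$ is non-negative, so \eqref{Yder} gives $I_t\ge-Cy/u_t$. For $t\ge2$ we have $y/u_t=1/t+O(t^{-2})$ and
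\[
J:=\sum_i\frac1{u_t+\ell_i}\le C\log\frac{Y(u_t+q-1)}{u_t+q-1}\le C\big(|\log\xi|+1/t\big).
\]
The logarithm of the quotient of $Y$'s in \eqref{It} is $(q'-q+1)/u_t+O(u_t^{-2}+J/u_t)$, and $\sum\chi=O(J/u_t^2)$. The terms of order $1/t$ cancel, and we get
\[
I_t\ge\frac{my}\theta(\xi-1-\log\xi)-\frac Ct|\log\xi|-\frac C{t^2}\ge-\frac{C'}{t^2},
\]
because $y\ge u_0$ is large. Integrating, $\log\mathcal A(1)\le C\log y$. It remains to note that $W(u)^{-m}\le R_{-m}(u)$.

\emph{The other claims.} By \eqref{elem}, a bounded shift of $u$ changes $y$ by a bounded factor and $h$ by $O(\log(2+y))$. Since $Y$ increases, $Y(u)^k\le(u+k\theta)^kW(u+k\theta)/W(u)$. By Cauchy--Schwarz and $Y(u)\ge u$, the variable $Y(u)$ is tame for $u\ge u_0(2)$, and then by monotonicity for $u\ge1/2$. Finally, $|\log R_q(u)-q\log W(u)|$ is at most $C\sum1/(u+\ell_i)\le C\log(Y(u)/u)$. The same bound holds for $\log(W(u_0)/W(u))$ when $u\le u_0$.

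(B) By \eqref{star}, $y(b)\le Ty$. Since also $f(t+1)\ge e^{-1/\theta}f(t)$, we get $h(b)=H+O(\log y)$. Now $\E D(0)^p=\langle R_p(b)\rangle$ is covered by (A). For $p>0$, treat separately the boundedly many $A_j\le p+1$ to obtain
\[
\E_{\lambda,b}D(z/y)^{-p}\le\prod_j\E(z/y+G_j)^{-p}\le y^CW(b)^{-p}(Y(b)/b)^C .
\]
This is also covered by (A). For positive moments use \eqref{dual}. From its series, the dual density is at most $\exp(z\sum t_k/(\theta by))$ times the dual density without source. By \eqref{star}, $f(t)\le\exp(H-K(t-Ty)_+/(\theta y))$. Hence $\E D(z/y)^m\le y^Ce^{mH}$. \qed

\subsection{Proof of Proposition \ref{PropRigid}}
(A) By \eqref{elem}, $y(v)\le Cy$ for $u\le v\le u+\sigma$. By Markov's inequality, outside an event of probability $O(y^{-n})$,
\begin{equation}\label{logW}
\log W(v)=h(v)+O(\log y)
\end{equation}
at any bounded number of prescribed points $v$ in this interval.

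\emph{The bound on $M$.} Expand $W(v)=\sum_kW_k[v]_k$, where $[v]_k=v(v+\theta)\cdots(v+(k-1)\theta)$. Multiplying by $v+\ell_N,v+\ell_{N-1},\dots$ in turn, and using $(v+\ell)[v]_k=[v]_{k+1}+(\ell-k\theta)[v]_k$, we see that $W_k\ge0$. By \eqref{dual0} with $m=1$, $\langle W_k\rangle$ is the coefficient of $t^k$ in $F(t)$. Markov's inequality for $\sum W_k$ lets us assume
\[
W_M=\prod_{i\le N-M}(\ell_i-M\theta)\le y^nF(1).
\]
Suppose that $d:=u+M\theta<\sigma^{0.9}$. The function maximised in the definition of $h(u)$ has second derivative at most $-\sigma/(\theta y^2)$ on $(0,y]$. Hence $\log F(1)\le h(u)-\sigma/(8\theta)+Cd\log y$. Next,
\[
\log W(u)\le M\log d+\log W_M+d\sum_{i\le N-M}\frac1{\ell_i-M\theta}.
\]
The numbers $\ell_i-M\theta$ are at least $1$ and are $\theta$-separated, so those below $d$ contribute $O(\log y)$ to the sum. The others contribute at most $2\sum1/(u+\ell_i)\le C\log(W(u+\theta)/W(u))=O(\log y)$. Thus $\log W(u)\le h(u)-\sigma/(8\theta)+C\sigma^{0.9}\log y$, contradicting \eqref{logW}. So $u+M\theta\ge\sigma^{0.9}$.

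\emph{The bounds on $Y$.} Put $\Theta(v)=\int_u^v\log(Y(s)/y(s))\,ds$. By \eqref{elem},
\[
\Theta(v)=\int_v^{v+\theta}\log W-\int_u^{u+\theta}\log W-\theta\big(h(v)-h(u)\big).
\]
By \eqref{logW} and the monotonicity of $W$, we may assume $\Theta=O(\log y)$ at nine equally spaced points of $[u,u+\sigma^{0.8}]$.

With $\pi_j=t/(t+\omega_j)$ we have $t\partial_tU=U+\theta\sum\pi_j^2$ and $t\partial_t\pi_j=\pi_j-\pi_j^2$. So at $t=y(v)$ every $(t\partial_t)^kU$ is $O(\sigma(v))$, and the first equals $\sigma(v)$. Differentiating the inverse function gives $(\log y)^{(k)}(v)=O(\sigma^{-k})$ for $v\ge u$. With \eqref{Yder} we get $\Theta^{(9)}=O(\sigma^{-7.2})$.

On our interval $\Theta$ therefore differs by $O(1)$ from its Taylor polynomial of degree $8$ at $u$. Lagrange interpolation gives $\Theta'(u)=O(\sigma^{-0.8}\log y)$ and $\Theta''(u)=O(\sigma^{-1.6}\log y)$. This proves (A).

(B) Since $\sigma_t\ge t\sigma\ge(ty)^{1/5}$, part (A) applies to $(t\omega,u_t)$ for all $t\ge1$. When its bounds hold, \eqref{Yder} and \eqref{It} give
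\[
I_t=\frac q\theta\Big\{\frac{q-1}t-\frac{(q+\theta-1)y}{2\sigma_t}-\frac{q'y}{u_t}\Big\}+y\chi_0(u_t)+O(y\sigma_t^{-3/2}),
\]
where
\[
\chi_0(v)=\frac q\theta\Big(\frac{q'}v-\log\Big(1+\frac{q'}v\Big)\Big)+\sum_{j\ge0}\chi(v+j\theta)=O(v^{-2})
\]
does not depend on the source. The weight is tame at scale $ty$, and $|I_t|$ is bounded by a tame variable. So the exceptional event contributes $O((ty)^{-2})$ to $(\log\mathcal A)'$. Integration over $t\ge1$ gives
\[
\log\mathcal A(1)=\frac{q(q+\theta-1)}{2\theta}\log\frac y\sigma+\frac{qq'}\theta\log\frac yu-\int_u^\infty\chi_0+O(\sigma^{-1/2}),
\]
which is (B). \qed

\section{Proof of Proposition \ref{PropCompare}}\label{AppB}

In this appendix $x_i$ denotes the rescaled variable $yx_i$, and $\varepsilon=1/y$. Put $\gamma_0=L$ and, for $0\le z_0\le1$,
\[
\mathcal O=\prod_{k=0}^m\big(e^{\varepsilon z_k/\theta}D(z_k/y)\big)^{\gamma_k},\qquad \rho(x)=\sum_{k=0}^m\frac{\gamma_k}{x+z_k},\qquad X=\sum_i\frac1{1+x_i}.
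\]
Let $\tilde Z=\E\mathcal O$, and let $\E^{\mathcal O}$ be the expectation weighted by $\mathcal O$. At $z_0=0$ we have $\tilde Z=Ze^{O(1/y)}$. Since $2^X\le D(2/y)/D(1/y)$ and $D(0)\le D(z_0/y)\le D(1/y)$, Proposition \ref{PropTame}(B) gives $\E^{\mathcal O}2^X\le y^C$ uniformly in $z_0$. Hence
\begin{equation}\label{Xmom}
\E^{\mathcal O}X^n\le C_n\log^ny .
\end{equation}

\emph{Step 1: regularisation at the origin.} Fix $0<\alpha<\min(1,b+L)$, and let
\[
\varphi(x)=x(x+z_0)^{-\alpha}(1+x)^{\alpha-2}.
\]
The function $(1+x)\varphi(x)$ increases and is at most $1$. So the divided differences satisfy $\varphi[x,x']\ge-1/((1+x)(1+x'))$. Integrate the divergence of the vector field $(\varphi(x_i))_i$ by parts against the weighted density. The series in \eqref{jpdf} increases in each $x_i$, so its contribution is non-negative and can be dropped. We get
\[
\E^{\mathcal O}\sum_i\frac{\varphi(x_i)}{x_i}\Big(b+\frac{(L-\alpha)x_i}{x_i+z_0}\Big)\le C\,\E^{\mathcal O}(X+X^2).
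\]
The bracket is at least $\min(b,b+L-\alpha)>0$. Also $z_0/(x+z_0)\le Cz_0^\alpha\big(\varphi(x)/x+1/(1+x)\big)$. Therefore
\begin{equation}\label{reg}
|z_0\partial_{z_0}\log\tilde Z|\le Cz_0^\alpha\log^2y .
\end{equation}
We take $z_0=y^{-\eta}$ along the path, with a small $\eta>0$ fixed below. By \eqref{reg}, the variation of $z_0$ and the passage from $Z$ to $\tilde Z$ at the two ends produce the last two terms in the proposition.

\emph{Step 2: integration by parts.} We use the following facts about type $B$ Dunkl operators $T_j$, with multiplicities $b-\frac12\ge0$ on the roots $e_i$ and $\theta$ on the roots $e_i\pm e_j$; see \cite{Ro,BFo}. They are antisymmetric for the weight $\prod|s_i|^{2b-1}\prod_{i<j}|s_i^2-s_j^2|^{2\theta}$ on $\R^N$. The Dunkl kernel $\mathsf E(a,s)$ is positive and symmetric, and $T_j\mathsf E(a,\cdot)=a_j\mathsf E(a,\cdot)$. With $a_j=\sqrt{\omega_j}$, the weight times $e^{-|a|^2-|s|^2}\mathsf E(2a,s)$ has total mass independent of $a$. Under the resulting probability measure, the unordered $s_i^2$ have the law \eqref{jpdf} with $L=0$.

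It follows that $a_j\E g=\E[(s_j-T_j/2)g]$ for smooth $g$ of polynomial growth. Applying $T_j$ in the variable $a$ gives $\partial_{a_j}\E\mathcal O=\E\,\partial_{s_j}\mathcal O$. Now rescale $s$ so that $s_j^2=x_j$, and put $B_j=\varepsilon s_j-T_j/2$. The two identities give
\begin{equation}\label{ibp}
\E g=v_j^{1/2}\,\E B_jg,\qquad\omega_j\partial_{\omega_j}\tilde Z=y\,\E B_j\big(s_j\mathcal O\rho(x_j)\big).
\end{equation}
The first is used for the second group only. The second holds for all $j$.

\emph{Step 3: expansion in $v_j$.} Let $\mathcal R$ be the span of the non-empty products of the functions $1/(x+z_k)$, $0\le k\le m$. Let $\mathcal S$ be the span of the expressions $g(x)=\mathcal O\,r_0(x)\prod_l\sum_ir_l(x_i)$ with all $r_l\in\mathcal R$. Put $[g]=\lim_{x\to\infty}xg(x)$. Let $\dot g\in\mathcal S$ be the expression, obtained from the product rule, whose value at $x=x_j$ is the total derivative of $g(x_j)$ in $x_j$. It is $O(x^{-2})$ at infinity. Put $\mathsf Dg=\sum_ig[x,x_i]-\partial_xg$; at $x=x_j$ this is the sum of divided differences over $i\ne j$. The definition of $T_j$ gives
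\[
B_j\,g(x_j)=s_j(\mathsf Bg)(x_j),\qquad B_j\big(s_jg(x_j)\big)=\varepsilon[g]+(\mathsf Ag)(x_j),
\]
where
\[
\mathsf Bg=\varepsilon g-\dot g-\theta\mathsf Dg,\qquad \mathsf Ag=\varepsilon(xg-[g])-bg-x\dot g-\theta\mathsf D(xg).
\]
Both operators preserve $\mathcal S$, and neither depends on $j$. With $g_1=\mathsf A(\mathcal O\rho)$, the identities \eqref{ibp} yield
\begin{equation}\label{rec}
(\omega_j\partial_{\omega_j}-q)\tilde Z=y\,\E g_1(x_j),\qquad \E g(x_j)=v_j\,\E\big(\varepsilon[\mathsf Bg]+(\mathsf{AB}g)(x_j)\big).
\end{equation}
Iterate the second identity five times. Every expression that occurs is bounded by $Cz_0^{-C}\mathcal O(1+X)^C$. By \eqref{Xmom}, for $\eta$ small its expectation is at most $Cy^{1/4}\tilde Z$. If $v_j\le y^{-1/2}$, then $yv_j^5\le v_j^3$, and so
\begin{equation}\label{expand}
(\omega_j\partial_{\omega_j}-q)\tilde Z=k_1v_j+k_2v_j^2+O(y^{1/4}v_j^3\tilde Z).
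\end{equation}
Here $k_1=\E[\mathsf Bg_1]$ and $k_2=\E[\mathsf{BAB}g_1]$ do not depend on $j$.

Taking $x\to\infty$ in the definitions of $\mathsf B$ and $\mathsf A$, we find
\[
[\mathsf Bg]=\varepsilon[g]+\theta\sum_ig(x_i),\qquad[g_1]=-q(q+b-1)\mathcal O-\theta\sum_{k=0}^mz_k\partial_{z_k}\mathcal O .
\]
With the first identity in \eqref{rec}, summed over all $j$, this gives
\begin{equation}\label{k1}
\frac{yk_1}\theta=\Big(\sum_{j=1}^N(\omega_j\partial_{\omega_j}-q)-\sum_{k=0}^mz_k\partial_{z_k}-\frac{q(q+b-1)}\theta\Big)\tilde Z .
\end{equation}

\emph{Step 4: the derivative along the path.} The quantity $\tilde Z$ depends on $y$ only through the ratios $z_k/y$. Hold $z_0$ fixed, its variation having been counted in Step 1. Then \eqref{expand} and \eqref{k1} give
\begin{multline*}
d\log\big(\tilde Z\,\Pi^{-q}y^{-q(q+b-1)/\theta}\big)\\
=\frac{k_1}{\tilde Z}\Big(\frac{dy}\theta-\sum dv_j\Big)-\frac{k_2}{\tilde Z}\sum v_jdv_j+O\Big(y^{1/4}\sum v_j^2|dv_j|\Big).
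\end{multline*}
The first two terms vanish, because $\tau$ and $S$ are constant.

It remains to check continuity when one $v_j$ tends to $0$. Say $\omega_1\to\infty$, while the other parameters converge. The coefficient of $\omega_1^{\lambda_1}$ in $P_\lambda(\omega)$ is $P_{\lambda^-}(\omega_2,\dots,\omega_N)$ \cite{St}, and the other terms are non-negative. For fixed $\lambda^-$, the hook product of the first row is $\lambda_1!\,(1+O(1/\lambda_1))$. Hence the probability of $\lambda$ is at least $1-O(1/\lambda_1)$ times its probability under the product of a $\mathrm{Poisson}(\omega_1)$ law for $\lambda_1$ and the Jack measure of $\omega_2,\dots,\omega_N$ for $\lambda^-$. The total variation distance between the two laws therefore tends to $0$.

In the last step of Proposition \ref{PropChain} we then have $D_N(z)/(\omega_1D_{N-1}(z))\to1$ in probability. Proposition \ref{PropTame}(B) supplies uniform integrability. So $\omega_1^{-q}\tilde Z$ tends to the value of $\tilde Z$ with $\omega_1$ deleted, as required. \qed

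\end{document}
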